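\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\supp}{supp}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\Br}[1]{\left(#1\right)}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{\,\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}
\title[Completeness of the powers of two inner functions]
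{A short proof of the completeness of the powers of two inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miheisi's theorem that the integer powers of two
inner functions, univalent on complementary arcs, span a weak-$^*$ dense
subspace of $L^\infty(\T)$. The proof consists of an identity for the measure
$\mathrm{d}t/|t|$, a comparison of level sets, and the maximum principle. It
involves no iteration and no ergodic theory. It also shows that continuity at
the endpoints of the arcs need not be assumed, and that only one of the two
functions needs to have degree at least $3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\D$ for the open unit disk and $\T$ for its boundary. A bounded analytic
function on $\D$ is \emph{inner} if its boundary values are unimodular almost
everywhere. Its \emph{degree} is the number of its zeros if it is a finite
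Blaschke product, and is infinite otherwise.

Given inner functions $\vartheta$ and $\varphi$, one can ask whether their
integer powers span a weak-$^*$ dense subspace of $L^\infty(\T)$. Hedenmalm and
Montes-Rodr\'iguez \cite{HM} answered this for
$$
\vartheta(z)=\exp\Br{\lambda_1\frac{z+1}{z-1}},
\qquad
\varphi(z)=\exp\Br{\lambda_2\frac{z-1}{z+1}},
\qquad \lambda_1,\lambda_2>0,
$$
where density holds exactly when $\lambda_1\lambda_2\leq\pi^2$. Miheisi
\cite[Thm.~1.1]{Mi} read this inequality as a univalence condition and proved
its sufficiency in the following generality.

\begin{theoremA}[Miheisi]\label{thm:M}
Assume that the inner functions $\vartheta$ and $\varphi$ both have degree at
least $3$, are univalent on the open arcs $I$ and $\T\setminus\overline I$
respectively, and are continuous at both endpoints of $I$. Then the functions
$\vartheta^m,\varphi^n$, $m,n\in\Z$, span a weak-$^*$ dense subspace of
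$L^\infty(\T)$.
\end{theoremA}

The proof in \cite{Mi}, which is the only one we know of, studies a transfer
operator built from Aleksandrov-Clark measures. The orbit of the constant
function is continued analytically by means of generalised Nevanlinna counting
functions and a theorem of Nieminen and Saksman. Normal families and Krengel's
stochastic ergodic theorem then reduce the problem to analytic fixed points,
and these are excluded by estimating orbits near an endpoint of $I$.

\subsection{Main result}

We give a direct argument which needs none of these tools, and which proves
slightly more.

\begin{theorem}\label{thm:main}
Let $\vartheta$ and $\varphi$ be inner functions, univalent on the open arcs
$I$ and $\T\setminus\overline I$ respectively. If at least one of them has
degree at least $3$, then the functions $\vartheta^m,\varphi^n$, $m,n\in\Z$,
span a weak-$^*$ dense subspace of $L^\infty(\T)$.
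\end{theorem}

\noindent
The example $\vartheta(z)=\varphi(z)=z^2$, with $I$ a half circle, shows that
the condition on the degree cannot be dropped.

The idea is to move to the upper half plane, so that the two arcs become the
two half lines. If $f\neq0$ is real and annihilates the system, then a level
set $E=\{t:\,tf(t)>c\}$ turns out to be a full preimage under each of the two
functions. The first function forces the harmonic measure of $E$ to have a
larger maximum on the ray $\arg z=\pi/4$ than on the ray $\arg z=3\pi/4$. The
second forces the opposite.

Several ingredients have precedents in the case treated in \cite{HM}. Up to a
M\"obius map and a constant factor, $\mathrm{d}t/|t|$ is the measure
$\mathrm{d}x/|1-x^2|$. Its invariance under a Gauss-type map, essentially due
to Schweiger, is combined with the ergodic theorem in \cite[\S2]{HM}. Our
maximum principle replaces the observation in \cite[\S5]{HM} that a bounded
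harmonic function invariant under $z\mapsto z+2$ and $z\mapsto z/(1-2z)$ is
constant because cusps are removable. Radchenko and Ramos \cite{RR} prove an
$L^2$ variant of the theorem of \cite{HM} by a scheme similar to ours: two
opposite Poincar\'e-Wirtinger inequalities must be equalities, and this yields
a function invariant under a discrete group. For general inner functions no
such group is available. The point of this note is that Lemmas
\ref{lem:measure} and \ref{lem:max} below hold without one.

\subsection{Heisenberg uniqueness pairs}

Following \cite{HM}, a curve $\Gamma\subseteq\R^2$ and a set
$\Sigma\subseteq\R^2$ form a \emph{Heisenberg uniqueness pair} if the only
finite complex measure $\mu$ on $\Gamma$, absolutely continuous with respect to
arc length, such that $\int e^{-i\pi x\cdot\xi}\dm\mu(x)=0$ for all
$\xi\in\Sigma$, is $\mu=0$. The following was deduced from Theorem \ref{thm:M}
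in \cite[Thm.~1.4]{Mi} for measures with compact support in $(-1,1)$. Starting
from Theorem \ref{thm:main}, the same deduction allows the support to reach
$\pm1$.

\begin{corollary}
Let $\nu\neq0$ be a positive singular measure on $(-1,1)$ with
$\int(1-s^2)^{-1}\dm\nu(s)\leq1$, and let $\Gamma$ be the graph of
$F(t)=\int(t-s)^{-1}\dm\nu(s)$ over $\R\setminus\supp\nu$. Then $\Gamma$ and
$\calX=\{(m,n)\in\Z^2:\,mn=0\}$ form a Heisenberg uniqueness pair.
\end{corollary}

\begin{proof}
The projection of such a measure $\mu$ to the first axis has an integrable
density which annihilates all integer powers of $e^{i\pi t}$ and
$e^{-i\pi F(t)}$. Transferred to $\D$, these two functions are inner. The first
has infinite degree and is univalent on $(-1,1)$. On the complementary open arc
through $\infty$, the function $F$ is analytic and strictly monotone, with
total variation $2\int(1-s^2)^{-1}\dm\nu(s)\leq2$. So the second function is
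univalent there, and Theorem \ref{thm:main} gives $\mu=0$.
\end{proof}

\subsection{Structure of the paper}

Section \ref{sec:prelim} recalls the Herglotz representation and L\"owner's
lemma. Section \ref{sec:lemmas} contains two lemmas about a single inner
function, and Section \ref{sec:proof} deduces Theorem \ref{thm:main} from them.

\subsection{Basic notation and conventions}

\begin{enumerate}[label=\arabic*., leftmargin=*, itemsep=5pt]
\item
We write $\C_+=\{z:\Im z>0\}$, $\R_+=(0,\infty)$ and $\R_-=(-\infty,0)$.
\item
All subsets of $\R$ are Borel, and $\lambda$ is the measure
$\mathrm{d}t/|t|$ on $\R$. It has the same null sets as Lebesgue measure.
\item
An inner function is \emph{univalent} on an open arc if it continues
analytically across the arc and is injective on it.\footnote{Asking only for
injectivity on a subset $I_0$ of full measure in the arc $I$ gives the same
notion. The Aleksandrov-Clark measure $\mu_\alpha$ of $\vartheta$ is carried by
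$\{\vartheta=\alpha\}$, and the average of these measures over $\alpha\in\T$ is
Lebesgue measure \cite[Ch.~9]{CMR}. So some $\mu_\alpha$ vanishes on
$I\setminus I_0$, and its restriction to $I$ is carried by at most one point.
Then $(\alpha+\vartheta)/(\alpha-\vartheta)$ is meromorphic across $I$, and so
$\vartheta$ is analytic there. Being a local diffeomorphism on $I$ which is
injective on $I_0$, it is injective on $I$.}
\item
Arcs have two distinct endpoints. Nothing is lost by this: an inner function
univalent on the complement of a point has degree $1$, and its powers are
already complete.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Inner functions in the half plane}

An \emph{inner self-map} of $\C_+$ is a function
$\Theta=\chi\circ\vartheta\circ\kappa$, where $\vartheta$ is a non-constant
inner function and $\kappa:\C_+\to\D$ and $\chi:\D\to\C_+$ are M\"obius
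bijections. We put $\deg\Theta=\deg\vartheta$. The boundary values of $\Theta$
are real almost everywhere, and for $X\subseteq\R$ we write
$\Theta^{-1}(X)=\{t\in\R:\Theta(t)\in X\}$.

Let $\calI_\pm$ be the class of inner self-maps which continue analytically
across $\R_\pm$. A function $\Theta\in\calI_+$ is real on $\R_+$, so its
Herglotz representation \cite[Ch.~II]{Do} takes the form
\begin{equation}\label{eq:herglotz}
\Theta(z)=pz+q+\int_{(-\infty,0]}\Br{\frac1{t-z}-\frac{t}{1+t^2}}\dm\rho(t),
\end{equation}
where $p\geq0$, $q\in\R$, and $\rho$ is a positive measure with
$\int(1+t^2)^{-1}\dm\rho(t)<\infty$. This formula extends $\Theta$ analytically
to $\C\setminus(-\infty,0]$, with $\Theta(\bar z)=\overline{\Theta(z)}$, and
shows that $\Theta'>0$ on $\R_+$.

\subsection{Harmonic measure}

For $z\in\C_+$ and $X\subseteq\R$, let
$$
\omega(z,X)=\frac1\pi\int_X\frac{\Im z}{|z-t|^2}\dm t.
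$$
In particular, $\pi\omega(z,(a,b))=\arg\frac{z-b}{z-a}$. L\"owner's lemma (see
\cite{No}) says that every inner self-map $\Theta$ satisfies
\begin{equation}\label{eq:lowner}
\omega(z,\Theta^{-1}(X))=\omega(\Theta(z),X).
\end{equation}
Indeed, in the disk, the image under $\vartheta$ of harmonic measure at $z$ has
moments $\vartheta(z)^n$, $n\geq0$, and so does harmonic measure at
$\vartheta(z)$.

\section{Inner functions univalent on a half line}\label{sec:lemmas}

\subsection{The measure $\lambda$}

For $\Theta\in\calI_+$ and $A\subseteq\R_+$, put
$$
A^\Theta=\{t\in\R_-:\ \Theta(t)\in\Theta(A)\}.
$$
Since $\Theta$ is injective on $\R_+$, we have
$\Theta^{-1}(\Theta(A))=A\cup A^\Theta$, apart possibly from the point $0$. The
first lemma is a relative of Boole's identity. As in Letac's treatment
\cite{Le} of that identity, the starting point is \eqref{eq:lowner}.

\begin{lemma}\label{lem:measure}
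Let $\Theta\in\calI_+$ and $\Theta(\R_+)=(\alpha,\beta)$. For every
$A\subseteq\R_+$,
\begin{equation}\label{eq:measure}
\lambda(A)=\lambda(A^\Theta)
+\int_{\Theta(A)}\Br{\frac1{s-\alpha}+\frac1{\beta-s}}\dm s,
\end{equation}
where $1/\infty=0$. In particular $\lambda(A^\Theta)\leq\lambda(A)$, and if
equality holds for some $A$ with $0<\lambda(A)<\infty$, then $\Theta(\R_+)=\R$.
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:measure} are measures in $A$, so we may take $A=(a,b)$
with $0<a<b<\infty$. The function
$$
Q(z)=\frac{\Theta(z)-\Theta(b)}{z-b}\cdot\frac{z-a}{\Theta(z)-\Theta(a)}
$$
is analytic and positive on $\R_+$. By \eqref{eq:lowner}, for $z=x+iy\in\C_+$,
$$
\pi\omega(z,A^\Theta)
=\pi\omega(\Theta(z),\Theta(A))-\pi\omega(z,A)=\arg Q(z).
$$
This is the principal argument, since the left hand side lies in $[0,\pi)$. Fix
$x>0$, divide by $y$ and let $y\to0$. We obtain
$$
\int_{A^\Theta}\frac{\mathrm{d}t}{(x-t)^2}=(\log Q)'(x).
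$$
Now integrate over $x\in\R_+$. As $\int_0^\infty(x-t)^{-2}\dm x=1/|t|$ for
$t<0$, the result is
$$
\lambda(A^\Theta)=\log\frac{Q(+\infty)}{Q(0+)}
=\log\frac ba-\log\frac{\Theta(b)-\alpha}{\Theta(a)-\alpha}
-\log\frac{\beta-\Theta(a)}{\beta-\Theta(b)},
$$
where a fraction containing an infinite $\alpha$ or $\beta$ is read as $1$.
This is \eqref{eq:measure}.
\end{proof}

\subsection{A maximum principle}

For $E\subseteq\R$, put
$$
M_+(E)=\sup_{x>0}\,\omega(x+ix,E),\qquad
M_-(E)=\sup_{x>0}\,\omega(-x+ix,E).
$$

\begin{lemma}\label{lem:max}
Let $\Theta\in\calI_+$ satisfy $\Theta(\R_+)=\R$. Suppose that
$0<\lambda(E)<\infty$ and that $E=\Theta^{-1}(X)$ up to a null set, for some
$X\subseteq\R$. Then $M_-(E)\leq M_+(E)$, and the inequality is strict if
$\deg\Theta\geq3$.
\end{lemma}

\begin{proof}
Let $U=\omega(\cdot,X)$, so that $\omega(\cdot,E)=U\circ\Theta$ by
\eqref{eq:lowner}. If $\rho(\R_-)=0$ in \eqref{eq:herglotz}, then
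$\Theta(z)=pz+q-r/z$, where $p,r>0$ because $\Theta(\R_+)=\R$. This function
has degree $2$ and is invariant under $z\mapsto-r/(pz)$, which interchanges the
two rays. Hence $M_-(E)=M_+(E)$. From now on we assume that $\rho(\R_-)>0$ and
prove the strict inequality.

The integrand in
$$
\pi\omega(-x+ix,E)=\int_E\frac{|t/x|}{(1+t/x)^2+1}\dm\lambda(t)
$$
is uniformly bounded and tends to $0$ as $x\to0$ or $x\to\infty$. Since
$0<\lambda(E)<\infty$, the integral is positive and also tends to $0$.
Therefore $U$ is not constant, and $M_-(E)=U(\Theta(z_0))$ for some $z_0$ with
$\arg z_0=3\pi/4$. Set
$$
S=\{x+iy:\ x>0,\ |y|\leq x\},\qquad \Omega=\C_+\setminus\Theta(S).
$$
We check three properties of $\Omega$.

\smallskip
(a) \emph{$\Omega$ contains $\Theta(z_0)$} (compare \cite[Lemma~3.4]{Mi}).
It suffices to show that $\Theta(z)\neq\Theta(z_0)$ for $z\in S\cap\C_+$. By
\eqref{eq:herglotz},
$$
\frac{\Theta(z)-\Theta(z_0)}{z-z_0}
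=p+\int_{(-\infty,0]}\frac{\mathrm{d}\rho(t)}{(z-t)(z_0-t)}.
$$
Here $0<\arg(z-t)+\arg(z_0-t)\leq\pi/4+3\pi/4=\pi$, with strict inequality for
$t<0$. Since $\rho(\R_-)>0$, the right hand side has negative imaginary part.

\smallskip
(b) \emph{$\Omega$ is open.}
For $z=x+iy\in S$ and $t\leq0$ we have $y^2/(x-t)\leq x$, and so
$\frac1{2x-t}\leq\Re\frac1{z-t}\leq\frac1{x-t}$. Then \eqref{eq:herglotz} gives
$$
\Theta(x)\leq\Re\Theta(z)\leq\Theta(2x).
$$
Since $\Theta(\R_+)=\R$, it follows that $\Theta(z)\to\infty$ as $z\to0$ or
$z\to\infty$ in $S$. Hence $\Theta(S)$ is closed in $\C$.

\smallskip
(c) \emph{Each finite boundary point $w$ of $\Omega$ equals $\Theta(x+ix)$ for
some $x>0$.}
By (b), $w\in\R\cup\Theta(S)=\Theta(S)$. The image of the interior of $S$ is
open and disjoint from $\Omega$, so it does not contain $w$. It does contain
$\R$. Thus $w$ lies in $\C_+$ and is the image of a point on an edge of $S$,
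which must be the upper edge.

\smallskip
By (c), $U$ is continuous and at most $M_+(E)$ at each finite boundary point of
$\Omega$. For $\eps>0$, the harmonic function $U(w)-\eps\log|w+i|$ is at most
$U(w)$ on $\C_+$ and tends to $-\infty$ as $w\to\infty$. Applying the maximum
principle to it and letting $\eps\to0$, we get $U\leq M_+(E)$ on $\Omega$. As
$U$ is a non-constant harmonic function on $\C_+$, it has no local maximum, so
in fact $U<M_+(E)$ on $\Omega$. By (a), $M_-(E)=U(\Theta(z_0))<M_+(E)$.
\end{proof}

\begin{remark}\label{rem:symmetry}
If $\Phi\in\calI_-$, then $z\mapsto-\overline{\Phi(-\bar z)}$ belongs to
$\calI_+$. Hence both lemmas hold for $\Phi$, with the subscripts $+$ and $-$
interchanged, and with $B^\Phi=\{t\in\R_+:\Phi(t)\in\Phi(B)\}$ for
$B\subseteq\R_-$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Reduction to the half plane}

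Choose a M\"obius bijection $\kappa:\C_+\to\D$ with $\kappa(\R_+)=I$. A
continuous injection of an open arc into $\T$ is not surjective, so there is a
M\"obius bijection $\chi:\D\to\C_+$ sending a point of
$\T\setminus\vartheta(I)$ to $\infty$. Then
$\Theta=\chi\circ\vartheta\circ\kappa$ belongs to $\calI_+$. In the same way,
and with the same $\kappa$, the function $\varphi$ gives rise to
$\Phi\in\calI_-$.

Suppose that the theorem fails. By the Hahn-Banach theorem, some non-zero
$g\in L^1(\T)$ annihilates every $\vartheta^m$ and $\varphi^n$. The system is
closed under conjugation, so we may take $g$ real. The images of the measure
$g(\zeta)|\mathrm{d}\zeta|$ under $\vartheta$ and $\varphi$ are zero, because
all their Fourier coefficients vanish. Thus $f=(g\circ\kappa)|\kappa'|$ is a
non-zero real function in $L^1(\R)$ such that
\begin{equation}\label{eq:annihilate}
\int_{\Theta^{-1}(X)}f(t)\dm t=\int_{\Phi^{-1}(X)}f(t)\dm t=0
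\qquad\text{for all }X\subseteq\R.
\end{equation}

\subsection{A level set}

Put $h(t)=tf(t)$. Then $h\dm\lambda=\pm f\dm t$ on $\R_\pm$, and so
$h\in L^1(\lambda)$. After changing the sign of $f$ if necessary, we can choose
$c>0$ such that $\{h=c\}$ is null and $E=\{h>c\}$ is not. By Chebyshev's
inequality, $\lambda(E)<\infty$. Write $E_\pm=E\cap\R_\pm$, and for sets $B$
with $\lambda(B)<\infty$ let
$$
\sigma(B)=\int_B(h-c)\dm\lambda.
$$

Taking $X=\Theta(E_+)$ in \eqref{eq:annihilate} gives
$\int_{E_+}h\dm\lambda=\int_{E_+^\Theta}h\dm\lambda$. Hence, by Lemma
\ref{lem:measure},
\begin{equation}\label{eq:first}
\sigma(E_+^\Theta)-\sigma(E_+)=c\Br{\lambda(E_+)-\lambda(E_+^\Theta)}\geq0.
\end{equation}
Since $E_+^\Theta\subseteq\R_-$, and $E_-$ is the part of $\R_-$ on which
$h-c>0$, we also have
\begin{equation}\label{eq:second}
\sigma(E_-)-\sigma(E_+^\Theta)
=\int_{E_-\triangle E_+^\Theta}|h-c|\dm\lambda\geq0.
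\end{equation}
By Remark \ref{rem:symmetry} the same reasoning applies to $\Phi$, and so
$$
\sigma(E_+)\leq\sigma(E_+^\Theta)\leq\sigma(E_-)
\leq\sigma(E_-^\Phi)\leq\sigma(E_+).
$$
Equality therefore holds throughout. In particular
$\sigma(E_+)=\sigma(E_-)=\sigma(E)/2>0$, so neither $E_+$ nor $E_-$ is null.

By Lemma \ref{lem:measure}, equality in \eqref{eq:first} gives
$\Theta(\R_+)=\R$. Equality in \eqref{eq:second} gives $E_-=E_+^\Theta$, that
is $E=\Theta^{-1}(\Theta(E_+))$, up to a null set. Likewise $\Phi(\R_-)=\R$ and
$E=\Phi^{-1}(\Phi(E_-))$ up to a null set. We can now apply Lemma \ref{lem:max}
to both $\Theta$ and $\Phi$, and obtain
$$
M_-(E)\leq M_+(E)\leq M_-(E).
$$
One of the two functions has degree at least $3$, so one of these inequalities
is strict. This contradiction proves Theorem \ref{thm:main}. \qed

\end{document}
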